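\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof of typical periodic optimization]{A short proof of typical periodic optimization for a class of hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Huang, Lian, Ma, Xu and Zhang. If a Lipschitz map of a compact metric space has the {\em Anosov shadowing property} and the {\em Ma\~n\'e-Conze-Guivarc'h-Bousch property}, then an open and dense set of H\"older observables have a unique weighted minimizing measure, and this measure is periodic. The same holds for $C^1$ observables when the space lies in a compact manifold.

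The new ingredient is a perturbation criterion that does not involve the period of the orbit. A shortest periodic pseudo-orbit at a suitable scale meets this criterion, and one smooth perturbation serves in both the H\"older and the $C^1$ case.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\noindent{\bf Context and motivation:}
Ergodic optimization asks which invariant measures of a map minimize the average of a given observable; see \cite{Je} for a survey. Yuan and Hunt \cite{YH} conjectured that, for expanding maps and Axiom A diffeomorphisms, a typical Lipschitz or smooth observable is minimized on a periodic orbit.

After contributions by Contreras, Lopes and Thieullen \cite{CLT}, Bressaud and Quas \cite{BQ}, Morris \cite{Mo}, and Quas and Siefken \cite{QS}, the Lipschitz case was settled for expanding maps by Contreras \cite{Co}. Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} then found a more direct argument, which also covers Anosov diffeomorphisms, Axiom A attractors, weighted averages and $C^1$ observables. Bochi \cite{Boc} has written an exposition of their argument for expanding maps. These two accounts are the simplest we know, and they are the closest to the present paper. More recently, the theorem for subshifts of finite type has been used to treat all sofic shifts \cite{HJXZ}, and a probabilistic version has been obtained for one-sided subshifts of finite type \cite{HKL}.

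\medskip
\noindent{\bf Summary of the main result:}
We reprove the main theorem of \cite{HLMXZ} in its full generality. The precise statement is Theorem \ref{T:Main}.

\medskip
\noindent{\bf Theorem A:} {\em For a Lipschitz map with the Anosov shadowing property and the Ma\~n\'e-Conze-Guivarc'h-Bousch property, the minimizing measure is unique and periodic for an open and dense set of H\"older, Lipschitz or (on a manifold) $C^1$ observables.}

\medskip
\noindent{\bf Remarks on the techniques of the proof:}
Normalize a Lipschitz observable so that it is non-negative and vanishes on the support $Z$ of a minimizing measure. One looks for a periodic orbit $\mc O$ near $Z$ that becomes minimizing after a small perturbation. Write $\operatorname{gap}(\mc O)$ for the least distance between two of its points. The condition used in \cite{HLMXZ} is
\begin{equation}\label{E:Sum}
\sum_{y\in\mc O}d(y,Z)\ll\operatorname{gap}(\mc O).
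\end{equation}
A sum appears because the perturbed observable has mean zero on $\mc O$ without vanishing there, so errors accumulate along an incomplete turn around $\mc O$. The criterion of \cite{Co} controls this accumulation by bounding the number of jumps of a pseudo-orbit.

We perturb the observable so that it vanishes at {\em every} point of $\mc O$. This is done with bumps of different heights on disjoint balls. The cost in the Lipschitz norm is governed by the largest height, however many bumps there are. It is therefore enough to have
\begin{equation}\label{E:Max}
\max_{y\in\mc O}d(y,Z)\ll\operatorname{gap}(\mc O).
\end{equation}
This change shortens each stage of the proof.
\begin{itemize}
\item[1)] To reach \eqref{E:Sum}, one repeatedly cuts and shadows a periodic orbit while tracking the accumulated error. To reach \eqref{E:Max}, we take a shortest periodic pseudo-orbit and shadow it once.
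\item[2)] In \cite{HLMXZ}, minimality is proved by cutting the orbit of a generic point at several stopping times and estimating Birkhoff sums on the pieces. Here we integrate a pointwise inequality (Lemma \ref{L:Small}). Neither the ergodic theorem nor the ergodic decomposition is used.
\item[3)] Our perturbation is smooth from the start, so the $C^1$ case does not need the approximation theorem of Greene and Wu \cite{GW}.
\end{itemize}

Several ideas are borrowed. Comparing the error of a closed-up orbit with its gap goes back to \cite{YH,QS,Co}. Cutting at a near return to halve the length is from \cite{HLMXZ}. Lemma \ref{L:Count} and its counting argument are due to Bressaud and Quas \cite{BQ}; we include a full proof. The stability estimate \eqref{E:Stable} is a form of the known locking property of periodic measures \cite{YH,BZ}. What we believe to be new is that \eqref{E:Max} suffices, and the proof built on this fact.

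\medskip
\noindent{\bf Organization of the paper:}
Section \ref{S:Setting} contains the definitions and the statement. Section \ref{S:Proof} contains the whole proof. Section \ref{S:Discussion} comments on smoother observables.

\section{Settings and results}\label{S:Setting}

Let $(X,d)$ be a compact metric space and let $T:X\to X$ be continuous. We write $\mc M(X,T)$ for the set of invariant Borel probability measures, and $\mu_{\mc O}$ for the only one carried by a periodic orbit $\mc O$. Given continuous functions $u$ and $\psi>0$ on $X$, put
$$\beta(u;\psi)=\min_{\nu\in\mc M(X,T)}\frac{\int u\,d\nu}{\int\psi\,d\nu}.$$
The minimum exists by compactness, and a measure attaining it is called {\em $(u,\psi)$-minimizing}. For $\alpha\in(0,1]$, the space $\mc C^{0,\alpha}(X)$ of $\alpha$-H\"older functions has the norm $\|u\|_\alpha=\|u\|_0+[u]_\alpha$, where $\|u\|_0$ is the supremum norm and $[u]_\alpha$ is the least H\"older constant.

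A {\em periodic $s$-pseudo-orbit of length $n\geq 1$} is a sequence $x_0,\dots,x_{n-1}$ with $d(Tx_i,x_{i+1})\le s$ for all $i$, indices being read modulo $n$. The two hypotheses of \cite{HLMXZ} are as follows.

\begin{enumerate}
\item[A.] {\bf (ASP)} There are constants $\lambda,\delta,C,L>0$ with two properties.
\begin{enumerate}
\item[(1)] If $d(T^ix,T^iy)\le\delta$ for $0\le i\le n$, then for $0\le k\le n$,
$$d(T^kx,T^ky)\le Ce^{-\lambda\min(k,n-k)}\big(d(x,y)+d(T^nx,T^ny)\big).$$
\item[(2)] If $s\le\delta$ and $x_0,\dots,x_{n-1}$ is a periodic $s$-pseudo-orbit, then some point $y$ satisfies $T^ny=y$ and $d(T^iy,x_i)\le Ls$ for $0\le i<n$.
\end{enumerate}
\item[B.] {\bf (MCGBP)} For each $\alpha\in(0,1]$ there is an integer $K\ge1$ such that every $u\in\mc C^{0,\alpha}(X)$ admits $v\in\mc C^{0,\alpha}(X)$ with
$$\frac1K\sum_{i=0}^{K-1}u\circ T^i-v\circ T^K+v\ \ge\ \min_{\nu\in\mc M(X,T)}\int u\,d\nu.$$
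\end{enumerate}
The examples in \cite{HLMXZ} are uniformly expanding maps, Anosov diffeomorphisms and Axiom A attractors; for {\bf MCGBP}, see \cite{Bou}.

\begin{thm}[{\cite[Theorem 2.1]{HLMXZ}}]\label{T:Main}
Let $T$ be a Lipschitz self-map of a compact metric space $X$ satisfying {\bf ASP} and {\bf MCGBP}, and let $\psi$ be strictly positive on $X$.
\begin{itemize}
\item[I)] Let $\alpha\in(0,1]$ and $\psi\in\mc C^{0,\alpha}(X)$. For all $u$ in an open and dense subset of $\mc C^{0,\alpha}(X)$, there is exactly one $(u,\psi)$-minimizing measure, and it is carried by a periodic orbit.
\item[II)] Let $(X,T)$ be a subsystem of a dynamical system on a compact $\mc C^\infty$ Riemannian manifold $M$, with $d$ the distance of $M$, and let $\psi\in\mc C^{0,1}(M)$. For all $u$ in an open and dense subset of $\mc C^1(M)$, there is exactly one $(u|_X,\psi|_X)$-minimizing measure of $(X,T)$, and it is carried by a periodic orbit.
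\end{itemize}
\end{thm}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

We may assume that $\alpha=1$. Indeed, $d^\alpha$ is a metric whose Lipschitz functions are the elements of $\mc C^{0,\alpha}(X)$. In this metric $T$ is still Lipschitz, {\bf ASP} holds with the constants $\alpha\lambda,\delta^\alpha,C^\alpha,L^\alpha$, and {\bf MCGBP} holds for the exponent $1$, which is the only one we use. Fix a Lipschitz constant $\Lambda\ge1$ for $T$.

A periodic orbit $\mc O$ is {\em $2r$-separated} if any two distinct points of $\mc O$ are more than $2r$ apart. It is {\em $(\kappa,r)$-adapted} to a set $Z$ if it is $2r$-separated and $d(y,Z)\le\kappa r$ for every $y\in\mc O$.

\subsection{Proof of Part I) of Theorem \ref{T:Main}}

There are two steps: adapted orbits exist, and an adapted orbit can be made stably minimizing.

\begin{prop}\label{P:Orbit}
Let $Z\subset X$ be non-empty with $T(Z)\subset Z$, and let $\kappa>0$. There are arbitrarily small $r>0$ for which some periodic orbit is $(\kappa,r)$-adapted to $Z$.
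\end{prop}

\begin{prop}\label{P:Perturb}
Let $u,\psi\in\mc C^{0,1}(X)$ with $\psi>0$, let $Z$ be the support of a $(u,\psi)$-minimizing measure, and let $\ve>0$. There is $\kappa>0$ with the following property. If $0<r\le\min\{1,\delta\}$ and $\mc O$ is $(\kappa,r)$-adapted to $Z$, then there is $w$ with $\|w\|_1\le5\ve$ such that $\mu_{\mc O}$ is the only $(u+w+h,\psi)$-minimizing measure whenever $\|h\|_1$ is small enough.
\end{prop}

The support of an invariant measure is forward invariant, so Proposition \ref{P:Orbit} supplies the orbit required in Proposition \ref{P:Perturb}. Hence every $u$ lies within $5\ve$ of the interior of the set of observables whose minimizing measure is unique and periodic. As $\ve$ is arbitrary, this interior is dense, which is Part I).

\subsubsection{Proof of Proposition \ref{P:Orbit}}

For $s>0$, let $p(s)$ be the least length of a periodic $s$-pseudo-orbit contained in $Z$. It is finite, because by compactness an orbit in $Z$ visits some set of diameter at most $s$ twice.

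\begin{lem}[after \cite{BQ}]\label{L:Count}
For each $c>0$ there are arbitrarily small $s$ with $p(s)\le s^{-c}$.
\end{lem}

\begin{proof}
Partition $Z$ into finitely many pieces of diameter at most $\delta$. The {\em $n$-itinerary} of $x\in Z$ is the list of the pieces containing $x,Tx,\dots,T^{n-1}x$. Let $N_n$ be the number of $n$-itineraries. Since $N_{n+n'}\le N_nN_{n'}$, the sequence $\frac1n\log N_n$ converges to its infimum $H$.

Let $n=2m+1$ and $s_m=2C\delta e^{-\lambda m}$. By {\bf ASP}(1), points $x,x'$ with the same $n$-itinerary satisfy $d(T^mx,T^mx')\le s_m$. Put $q=\lfloor p(s_m)/(2n)\rfloor$ and suppose $q\ge1$. Cut each $qn$-itinerary into $q$ blocks of length $n$, and write $a\prec b$ if the block $a$ comes before the block $b$ in some $qn$-itinerary.

We cannot have both $a\prec b$ and $b\prec a$, even with $a=b$. Otherwise there are $x,x'\in Z$ and $1\le j,j'<q$ such that $x$ and $T^{j'n}x'$ have $n$-itinerary $a$, while $T^{jn}x$ and $x'$ have $n$-itinerary $b$. Then
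$$T^mx,\ \dots,\ T^{m+jn-1}x,\quad T^mx',\ \dots,\ T^{m+j'n-1}x'$$
is a periodic $s_m$-pseudo-orbit in $Z$ of length less than $2qn\le p(s_m)$, which is impossible.

So the blocks of a $qn$-itinerary are distinct, and the set of these blocks determines their order. Therefore
$$e^{qnH}\le N_{qn}\le\binom{N_n}{q}\le\Big(\frac{eN_n}{q}\Big)^q,$$
and $q\le eN_ne^{-nH}=e^{o(m)}$. This bound also holds when $q=0$. Thus $p(s_m)<2n(q+1)=e^{o(m)}$, and $p(s_m)\le s_m^{-c}$ for all large $m$.
\end{proof}

Put $Q=1+2L+2L/\kappa$. There are arbitrarily small $s$ such that
\begin{equation}\label{E:Scale}
p(s)<2p(Qs).
\end{equation}
For if $p(s)\ge2p(Qs)$ for all $s\le s_0$, then $p(s)\ge(s_0/s)^{\log2/\log Q}$ for all $s\le s_0$, contrary to Lemma \ref{L:Count}.

Take $s\le\delta$ satisfying \eqref{E:Scale}, and a periodic $s$-pseudo-orbit $x_0,\dots,x_{n-1}$ in $Z$ of the least length $n=p(s)$. Its points are more than $(Q-1)s$ apart. Indeed, if $d(x_i,x_j)\le(Q-1)s$ with $i<j$, then the two cyclic arcs $x_i,\dots,x_{j-1}$ and $x_j,\dots,x_{i-1}$ are periodic $Qs$-pseudo-orbits in $Z$. Their lengths add up to $n$, which contradicts \eqref{E:Scale}.

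By {\bf ASP}(2) there is $y=T^ny$ with $d(T^iy,x_i)\le Ls$ for $0\le i<n$. Put $r=Ls/\kappa$. Each point of the orbit of $y$ is within $\kappa r$ of $Z$, and distinct points of it are more than $(Q-1-2L)s=2r$ apart. \qed

\subsubsection{Proof of Proposition \ref{P:Perturb}}

Given a periodic orbit $\mc O$ and $r>0$, write
$$\rho(x)=\min\{d(x,\mc O),\,r\}.$$
The next lemma says that distances much smaller than $r$ contribute little to the integral of $\rho$. Its constant does not depend on the orbit.

\begin{lem}\label{L:Small}
For each $\theta>0$ there is $\kappa\in(0,\theta)$ such that, whenever $0<r\le\delta$ and $\mc O$ is $2r$-separated,
$$\int\min\{\rho,\kappa r\}\,d\nu\le\theta\int\rho\,d\nu\qquad\text{for all }\nu\in\mc M(X,T).$$
\end{lem}

\begin{proof}
Choose $m\ge1$ with $Ce^{-\lambda m}\le\theta/2$, and put $\kappa=\frac\theta2\Lambda^{-2m}$. By the invariance of $\nu$, it suffices to show that
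\begin{equation}\label{E:Pointwise}
\min\{\rho(T^mx),\kappa r\}\le\frac\theta2\big(\rho(x)+\rho(T^{2m}x)\big)\qquad\text{for all }x\in X.
\end{equation}
If $\rho(x)\ge r\Lambda^{-2m}$, the right side is at least $\kappa r$. Otherwise some $y\in\mc O$ has $d(x,y)<r\Lambda^{-2m}$, so $d(T^ix,T^iy)<r\le\delta$ for $0\le i\le2m$. As $\mc O$ is $2r$-separated, $\rho(T^ix)=d(T^ix,T^iy)$ for these $i$, and \eqref{E:Pointwise} follows from {\bf ASP}(1).
\end{proof}

\noindent{\em Normalization.}
Let $\beta=\beta(u;\psi)$. The least integral of $u-\beta\psi$ over $\mc M(X,T)$ is $0$. Applying {\bf MCGBP} to this function, we get a function $\bar u\ge0$, Lipschitz because $T$ is, with
$$\int\bar u\,d\nu=\int(u-\beta\psi)\,d\nu\qquad\text{for all }\nu\in\mc M(X,T).$$
In particular $\bar u=0$ on $Z$. Put $A=[\bar u]_1$, and let $\kappa$ be given by Lemma \ref{L:Small} for $\theta=\ve/(2A+2\ve)$. If $r$ and $\mc O$ are as in the proposition, then
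\begin{equation}\label{E:Heights}
0\le\bar u(y)\le A\kappa r\le\ve r\qquad\text{for all }y\in\mc O.
\end{equation}

\medskip
\noindent{\em The perturbation.}
Take a smooth function $\chi:\mathbb R\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$, with $|\chi'|\le2$ and $1-\chi(t)\ge t-\kappa$ on $[0,1]$. (Since $\kappa<1/2$, one can mollify at scale $\kappa/4$ the piecewise linear function that falls from $1$ to $0$ on $[\kappa/2,1-\kappa/2]$.) Define
\begin{equation}\label{E:w}
w(x)=\ve r-\sum_{y\in\mc O}\big(\ve r+\bar u(y)\big)\,\chi\Big(\frac{d(x,y)}r\Big).
\end{equation}
The summands are non-negative and have disjoint supports, so their sum is their maximum. By \eqref{E:Heights}, each is at most $2\ve r$ and is $4\ve$-Lipschitz. Hence $\|w\|_0\le\ve r$ and $[w]_1\le4\ve$, so $\|w\|_1\le5\ve$.

By construction $\bar u+w=0$ on $\mc O$. We claim that
\begin{equation}\label{E:Lower}
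\bar u+w\ge\ve\rho-(A+\ve)\min\{\rho,\kappa r\}\qquad\text{on }X.
\end{equation}
Where $\rho=r$ this is clear, since $w=\ve r$ there. At any other point $x$ we have $\rho(x)=d(x,y)<r$ for some $y\in\mc O$, and with $t=\rho(x)/r$,
\begin{align*}
\bar u(x)+w(x)&=\bar u(x)-\chi(t)\bar u(y)+\ve r\big(1-\chi(t)\big)\\
&\ge\bar u(x)-\bar u(y)+\ve\big(\rho(x)-\min\{\rho(x),\kappa r\}\big).
\end{align*}
The difference $\bar u(x)-\bar u(y)$ is at least $-A\rho(x)$. It is also at least $-A\kappa r$, by \eqref{E:Heights} and $\bar u\ge0$. This proves \eqref{E:Lower}. Integrating it and using Lemma \ref{L:Small}, we obtain
\begin{equation}\label{E:Gain}
\int(\bar u+w)\,d\nu\ge\frac\ve2\int\rho\,d\nu\qquad\text{for all }\nu\in\mc M(X,T).
\end{equation}

\medskip
\noindent{\em Stability.}
Given $h\in\mc C^{0,1}(X)$, put $\gamma=\int h\,d\mu_{\mc O}\big/\int\psi\,d\mu_{\mc O}$ and $g=h-\gamma\psi$. Then $g$ has sum zero over $\mc O$, and $[g]_1\to0$ as $\|h\|_1\to0$. Let $n=\sharp\mc O$. Comparing the orbit of $x$ with that of a nearest point of $\mc O$ gives
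\begin{equation}\label{E:Stable}
\Big|\frac1n\sum_{i=0}^{n-1}g(T^ix)\Big|\le[g]_1\Lambda^n d(x,\mc O)\le[g]_1\Lambda^n\Big(1+\frac{\operatorname{diam}X}r\Big)\rho(x).
\end{equation}
If $\|h\|_1$ is small enough, the right side is at most $\frac\ve4\rho(x)$. Integrating and combining with \eqref{E:Gain}, we find that for every $\nu\in\mc M(X,T)$,
$$\int(u+w+h)\,d\nu-(\beta+\gamma)\int\psi\,d\nu=\int(\bar u+w+g)\,d\nu\ge\frac\ve4\int\rho\,d\nu.$$
The middle expression vanishes for $\nu=\mu_{\mc O}$, and the last one is positive for every other $\nu$. So the ratio $\int(u+w+h)\,d\nu\big/\int\psi\,d\nu$ equals $\beta+\gamma$ at $\mu_{\mc O}$ and is strictly larger elsewhere. \qed

\subsection{Proof of Part II) of Theorem \ref{T:Main}}

Let $u\in\mc C^1(M)$ and $\ve>0$. Apply the two propositions to $u|_X$ and $\psi|_X$, taking $r$ smaller than the injectivity radius of $M$. Formula \eqref{E:w} defines $w$ on all of $M$, where the bounds $\|w\|_0\le\ve r$ and $[w]_1\le4\ve$ hold for the same reason as on $X$. Since $\chi$ is constant near $0$, the function $w$ is $\mc C^\infty$, and so its $\mc C^1$ norm is at most $5\ve$.\footnote{If $M$ is allowed to have a boundary or several components, embed it in a Euclidean space and use the Euclidean distance throughout. This changes only the constants, and \eqref{E:w} is then smooth for every $r$.}

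Restriction from $\mc C^1(M)$ to $\mc C^{0,1}(X)$ is continuous. Hence $\mu_{\mc O}$ is the only minimizing measure for every observable in a $\mc C^1$ neighbourhood of $u+w$. As $\ve$ is arbitrary, the union of these neighbourhoods is open and dense. \qed

\section{Discussions on observables of higher regularity}\label{S:Discussion}

The perturbation in Part II) is $\mc C^\infty$, so the conclusion also holds in any linear subspace of $\mc C^1(M)$ that contains $\mc C^\infty(M)$, provided the subspace carries the $\mc C^1$ topology. Stronger topologies are a different matter. The gradient of $w$ changes by an amount of order $\ve$ over a distance $r$, and Proposition \ref{P:Orbit} gives no lower bound on $r$. Like the method of \cite{HLMXZ}, ours therefore does not give density in $\mc C^{1,\alpha}(M)$ for $\alpha>0$.

\end{document}
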